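# QCD corrections to stoponium decays into electroweak bosons, and the diphoton ratio beyond next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sufficiently long-lived top squark forms stoponium, which can be sought as a diboson resonance. We derive analytic next-to-leading order (NLO) QCD corrections to its $\gamma\gamma$, $Z^0\gamma$, $Z^0Z^0$, $W^+W^-$ and $h^0h^0$ widths, for arbitrary squark masses and mixing and a decoupled gluino. The diphoton width differs from the published one. The term proportional to $C_F$ cancels from the ratio $R$ of diphoton to hadronic widths, which raises $R$ by about 5%. We also obtain the leading term in the number of quark flavors at every order in $R$, with the second- and third-order coefficients in closed form.

## I. Introduction

When the lighter top squark $\tilde t_1$ has no fast two-body decay, it binds with its antiparticle into an $S$-wave state $\eta_{\tilde t}$ that decays by annihilation. Drees and Nojiri proposed searching for the resulting diphoton peak [1]. The leading-order widths are given in refs. [1,2].

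Martin and Younkin [3] computed NLO QCD corrections to

$$R=\frac{\Gamma(\eta_{\tilde t}\to\gamma\gamma)}{\Gamma(\eta_{\tilde t}\to{\rm hadrons})},\qquad R^{(0)}=\frac{8\alpha^2}{9\alpha_S^2}. \tag{1.1}$$

They also treated $h^0h^0$ without $\tilde t_2$ exchange, and estimated $W^+W^-$ and $Z^0Z^0$ without any squark exchange. Later work improved the production cross-section [4,5]. The LHC limits of Batell and Jung [6] use the ratio of ref. [3] and leading-order widths for the other channels. Those authors point out that the NLO correction is missing for $Z^0\gamma$, which gives their strongest limit.

Harz et al. [7] computed the one-loop corrections to the annihilation of free top squarks into electroweak bosons, including gluino loops. Theirs is a numerical calculation at nonzero velocity, for the relic density. Bound states require the color-singlet amplitudes at threshold, for which we know of no formulas beyond ref. [3].

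For pseudoscalar quarkonium, the analogue of $R$ is known at NLO [8], at next-to-next-to-leading order (NNLO) [9], and to all orders for a large number $n_f$ of flavors [10]. We are not aware of any such result beyond NLO for stoponium.

This paper removes the approximations of ref. [3] in the bosonic channels, adds $Z^0\gamma$, corrects the NLO value of $R$, and extends $R$ to all orders at large $n_f$.

Write $m=m_{\tilde t_1}$. If a squark and antisquark at rest annihilate with amplitude $\mathcal A$ times the unit color matrix, then

$$\Gamma(\eta_{\tilde t}\to X)=\frac{N_c\,\beta\,|\Psi(0)|^2}{32\pi m^2\,n_X}\sum_{\rm pol}|\mathcal A|^2 . \tag{1.2}$$

Here $\Psi(0)$ is the wavefunction at the origin, $\beta m$ is the final three-momentum, and $n_X=2$ for identical bosons and 1 otherwise.

We include gluon exchange and the four-squark interaction

$$\mathcal L=-\tfrac12 g_3^2\Big(\sum_{i,k}\chi_{ik}\,\tilde q_i^\dagger T^a\tilde q_k\Big)^2 , \tag{1.3}$$

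where $\chi$ is ${\rm diag}(1,-1)$ rotated from the left-right basis to the mass basis. The quartic parameter of ref. [3] is then $\delta=\chi_{11}^2=\cos^22\theta_{\tilde t}$. As in that paper, the gluino is decoupled. Squark masses are on-shell, and the Higgs-squark couplings are $\overline{\rm MS}$ parameters of this effective theory at the scale $Q$.

We use Feynman gauge in $d=4-2\epsilon$ dimensions and set the relative velocity $v$ to zero before integrating. This standard procedure gives the short-distance coefficient directly, and leaves the Coulomb $1/v$ term in $\Psi(0)$ [11]. Color conservation forbids the emission of a single real gluon with a colorless boson pair.

Section II treats vector bosons, section III Higgs bosons, and section IV hadrons. Section V shows the size of the effects, and section VI lists what remains open.

## II. Decays to photons and weak vector bosons

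We set $m=1$ and $\kappa=C_F\alpha_S/4\pi$. Each incoming squark has momentum $p$. The bosons have momenta $k_i$, polarizations $\varepsilon_i$ and squared masses $r_i$. For an exchanged squark of mass $M$ and momentum $q=p-k_1$,

$$q^2=\frac{r_1+r_2}{2}-1,\quad \tau\equiv M^2-q^2,\quad \omega_1=-\omega_2\equiv p\cdot q=\frac{r_2-r_1}{4},\quad \beta^2=\omega_1^2-q^2 . \tag{2.1}$$

Let $w_n$ be the product of the two gauge couplings in exchange graph $n$. In terms of the couplings $g_{Vj1}$ in the squark covariant derivative, the graphs are:

- $\gamma\gamma$: two graphs with $M=1$ and $w=(2e/3)^2$.
- $Z^0\gamma$: two graphs with $M=1$ and $w=(2e/3)g_{Z11}$.
- $Z^0Z^0$: two graphs for each $\tilde t_j$, with $w=|g_{Zj1}|^2$.
- $W^+W^-$: one graph for each $\tilde b_j$, with $w=|g_{Wj1}|^2$.

The contact vertex is the anticommutator of the two coupling matrices, so it equals $\sum_nw_n$. The tree amplitude is therefore

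$$\mathcal A^{(0)}=w_H\,\varepsilon_1\!\cdot\varepsilon_2+\sum_nw_n\Big(\varepsilon_1\!\cdot\varepsilon_2+\frac{\bar a_1\bar a_2}{\tau_n}\Big),\qquad \bar a_1=2p\cdot\varepsilon_1,\quad \bar a_2=-2p\cdot\varepsilon_2 . \tag{2.2}$$

The term $w_H=\sum_\phi\lambda_{\phi\tilde t_1\tilde t_1^*}\,g_{\phi VV}/(4-m_\phi^2)$ comes from $s$-channel Higgs exchange.

For a gluon of momentum $l$, the denominators, gluon vertices and electroweak vertices are

$$
\begin{gathered}
D_0=l^2,\qquad D_{1,2}=l^2\pm2l\cdot p,\qquad D_3=(l+q)^2-M^2,\\
j_{1,2}=l\pm2p,\qquad j_3=l+2q,\qquad a_i=\bar a_i+2l\cdot\varepsilon_i .
\end{gathered}\tag{2.3}
$$

Every box reduces to triangles through

$$\frac1{D_1D_2}=\frac1{2D_0}\Big(\frac1{D_1}+\frac1{D_2}\Big). \tag{2.4}$$

Define $\langle f\rangle=-16\pi^2i\,\mu^{2\epsilon}\int d^dl\,f/(2\pi)^d$ and $\Delta=1/\epsilon-\gamma_E+\ln4\pi\mu^2$. The on-shell integrals we need are

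$$\Big\langle\frac1{D_0D_1}\Big\rangle=\Big\langle\frac1{D_1D_2}\Big\rangle=\Delta+2,\qquad \Big\langle\frac1{D_0^2D_1}\Big\rangle=1-\frac\Delta2,\qquad \Big\langle\frac1{D_0D_1^2}\Big\rangle=\frac\Delta2 . \tag{2.5}$$

We use one $\epsilon$ for ultraviolet and infrared poles, so the external-leg corrections vanish. Since $j_1\cdot j_2=D_0-4$, the contact and $s$-channel graphs are multiplied by $1+\kappa V$, with

$$V=\Big\langle\frac{D_0-4}{D_0D_1D_2}\Big\rangle=3\Delta-2 . \tag{2.6}$$

In an exchange graph, the gluon can attach before, at, or after electroweak vertex $i$. These three attachments sum to

$$K_i^\mu=\frac{j_i^\mu a_i}{D_i}-2\varepsilon_i^\mu-\frac{j_3^\mu\bar a_i}{\tau}.$$

The one-loop correction to the graph is $-\kappa w_nX$, where

$$X=\Big\langle\frac{K_1\!\cdot K_2}{D_0D_3}\Big\rangle+\frac2\tau\Big\langle\frac{\bar a_2\,j_1\!\cdot\varepsilon_1}{D_0D_1}+\frac{\bar a_1\,j_2\!\cdot\varepsilon_2}{D_0D_2}\Big\rangle-\frac{\bar a_1\bar a_2}{\tau^2}\Sigma_M
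\equiv X_T\,\varepsilon_1\!\cdot\varepsilon_2-L\,\frac{\bar a_1\bar a_2}{\tau}. \tag{2.7}$$

The second term joins an incoming line to its adjacent vertex. The third is the mass counterterm, with

$$\Sigma_M=\Big\langle \frac{j_3^2}{D_0D_3}\Big\rangle_{q^2=M^2}=M^2(3\Delta+7-3\ln M^2).$$

A photon can be given a polarization with $p\cdot\varepsilon=0$. Hence $L$ is needed only for $r_1=r_2\equiv r$. In that case we drop the index $i$ on the integrals below.

Assign Feynman parameters $x$, $y$ and $z=1-x-y$ to $D_i$, $D_3$ and $D_0$, and put $\bar z=1+x-y$. The denominator function and its value on the edge $z=0$ are

$$F_i=x^2+2\omega_ixy+q^2y^2+\tau y,\qquad G_i(t)=1-t+tM^2-t(1-t)r_i .$$

Both are positive inside the integration region for every open channel. With $\int$ denoting $\int dx\,dy$ over $x,y,z\geq0$, define

$$I_i=\int\frac1{F_i},\quad Y_i=\int\frac y{F_i},\quad Z_i=\int\frac z{F_i},\quad P_i=\int\frac{z\bar z}{F_i},\quad N_i=\int\ln F_i . \tag{2.8}$$

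The two-point functions are $\langle1/D_iD_3\rangle=\Delta+2+B_i$ and $\langle1/D_0D_3\rangle=\Delta+2+B_q$, with

$$B_i=-2-\int_0^1dt\,\ln G_i,\qquad B_q=-\ln M^2+\frac{\tau}{q^2}\ln\frac{\tau}{M^2}. \tag{2.9}$$

The only non-elementary function in (2.8) is the ordinary scalar triangle [12],

$$I_i=\int_0^1dt\,\frac{\ln(G_i/t\tau)}{G_i-t\tau}. \tag{2.10}$$

To reduce the others, note that $\ln F_i$ averages to $-2$, $-2-B_q$ and $-2-B_i$ on the edges $y=0$, $x=0$ and $z=0$. Integrating $\partial_x\ln F_i$ and $\partial_y\ln F_i$ over the triangle gives $Y_i$ and $Z_i$. Integrating the divergence of $(x-x_0,\,y-y_0)\ln F_i$ gives $N_i$, where $(x_0,y_0)=(-\omega_i,1)\,\tau/2\beta^2$ is the stationary point of $F_i$. The results are

$$
\begin{aligned}
Y_i&=\big[\tau I_i+B_i+\omega_i(B_q-B_i)\big]/2\beta^2,\\
Z_i&=I_i-\tfrac12(B_q-B_i)-(1-\omega_i)Y_i,\\
N_i&=\tfrac12(\tau Y_i-B_i-3).
\end{aligned}\tag{2.11}
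$$

For equal masses we also need the infrared-divergent integral $H\equiv H_0$, where $H_k=\langle1/D_0D_1D_3D_k\rangle$. Apply integration by parts [13] to $1/D_0D_1D_3$ with the vectors $l$, $l+p$ and $l+q$. Up to $O(\epsilon)$, this gives

$$\tau H_3=\int_0^1\frac{dt}{G},\qquad 2H_1+\tau H_3=\frac{\ln(\tau^2/M^2)-\Delta}{\tau},\qquad \tau H+\tau H_1+2M^2H_3=-1 .$$

The solution is

$$\tau H=\frac\Delta2-1+E,\qquad E=-\ln\frac\tau M+\frac{\tau^2-4M^2}{2\tau}\int_0^1\frac{dt}{G}. \tag{2.12}$$

The shift $l\to l-xp-yq$ turns $\bar a_1$ and $\bar a_2$ into $z\bar a_1$ and $\bar z\bar a_2$. The tensor integrals are thus

$$
\begin{aligned}
\Big\langle\frac{a_1}{D_0D_1D_3}\Big\rangle&=-\bar a_1Z_1,\qquad \Big\langle\frac{a_1}{D_1D_3}\Big\rangle=0,\\
\Big\langle\frac{a_1a_2}{D_0D_iD_3}\Big\rangle&=\varepsilon_1\!\cdot\varepsilon_2\,(\Delta-2N_i)-\bar a_1\bar a_2P_i,\\
\Big\langle\frac{a_1a_2}{D_0^2D_iD_3}\Big\rangle&=-2\,\varepsilon_1\!\cdot\varepsilon_2\,Z_i+\bar a_1\bar a_2\Big[H+\int\frac{z(z\bar z-1)}{F^2}\Big].
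\end{aligned}\tag{2.13}
$$

The numerators in (2.7) reduce to these by the following identities and their images under $1\leftrightarrow2$:

$$
\begin{gathered}
2j_1\!\cdot\varepsilon_2=a_2-3\bar a_2,\qquad 2j_1\!\cdot\varepsilon_1=2j_3\!\cdot\varepsilon_1=a_1+\bar a_1,\\
j_1\!\cdot j_3=4\omega_1+\tau+D_1+D_3-D_0,\qquad j_3^2=2(q^2+M^2)+2D_3-D_0 .
\end{gathered}
$$

Table I lists the resulting contributions.

| Diagrams | $X_T$ | $L$ | $S$ |
|---|---|---|---|
| gluon between incoming lines | $\Delta+\sum_i(4Z_i-N_i)$ | $\tau P+4\tau H+4\tau\int z(z\bar z-1)/F^2$ | $\tau I+4\tau H$ |
| incoming line to far vertex | $-2\Delta+2\sum_iN_i$ | $6\tau Z-2\tau P$ | 0 |
| vertex to vertex | $4(\Delta+2+B_q)$ | 0 | 0 |
| vertex corrections | 0 | $-2\tau Z-4\Delta-8-2B_q$ | $-2\tau I+2(\Delta+2+B_q-B)$ |
| self-energy and counterterm | 0 | $2(\Delta+2+B_q)+\frac{4M^2}{\beta^2}\ln\frac{\tau}{M^2}$ | same as for $L$ |

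*Table I. Gluon corrections to one exchange graph. The last two columns assume $r_1=r_2$. The column $S$ is for the Higgs amplitude of section III.*

We now combine each exchange graph with its share of the contact graph, and define $T=X_T-V$. The amplitude is $\mathcal A=A_1\,\varepsilon_1\!\cdot\varepsilon_2+A_2\,\bar a_1\bar a_2$, with

$$A_1=w_H(1+\kappa V)+\sum_nw_n(1-\kappa T_n),\qquad A_2=\sum_n\frac{w_n}{\tau_n}(1+\kappa L_n). \tag{2.14}$$

For equal masses, $z\bar z=1-F+y(\tau-2+ry)$. Summing the table then gives

$$\boxed{T=7+\sum_{i=1,2}\Big[\frac32B_i+4I_i+\Big(\frac\tau2-4+4\omega_i\Big)Y_i\Big]} \tag{2.15}$$

$$\boxed{L=-8+\frac\tau2-\tau I+4E+\frac{4M^2}{\beta^2}\ln\frac{\tau}{M^2}+\tau\int y(\tau-2+ry)\Big(\frac{4z}{F^2}-\frac1F\Big)} \tag{2.16}$$

All poles have cancelled from $T$ and $L$. The pole in $w_HV$ is removed by renormalizing the Higgs-squark coupling, which replaces $\Delta$ by $\ln Q^2$.

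The remaining integral in (2.16) is given by $Y$ and

$$\int\frac{zy}{F^2}=\frac{E+I}{2\beta^2},\qquad \int\frac{zy^2}{F^2}=\frac{\tau\int zy/F^2-Z+Y}{2\beta^2},\qquad \int\frac{y^2}F=\frac{\tau Y+N-\int_0^1dt\,t\ln G}{2\beta^2}. \tag{2.17}$$

The first relation follows by inserting $\tau=D_0+2l\cdot q-D_3$ into $H$. The other two follow by integrating $zy\,\partial_yF^{-1}$ and $y\,\partial_y\ln F$ by parts.

The widths are obtained from (1.2) with

$$\sum_{\rm pol}|\mathcal A|^2=2|A_1|^2+\frac1{r^2}\big|(2-r)A_1-4(1-r)A_2\big|^2 . \tag{2.18}$$

The second term is omitted if either boson is a photon.

It remains to include the interaction (1.3). Its tadpoles are independent of momentum and are absorbed into the masses and mixing angles. Its bubble on a vector vertex is proportional to $k_i\cdot\varepsilon_i=0$. This leaves the rescattering $\tilde t_1\tilde t_1^*\to\tilde t_i\tilde t_k^*$, whose color-singlet vertex is $-ig_3^2C_F\chi_{i1}\chi_{1k}$.

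Let a superscript $ik$ denote the tree couplings of that intermediate pair. Give the two squarks and the exchanged line Feynman parameters $x_1,x_2,x_3$, with unit sum. The momentum shift now turns $\bar a_1\bar a_2$ into $4x_1x_2\bar a_1\bar a_2$, so the addition to $\mathcal A$ is

$$
\begin{aligned}
-\kappa\sum_{i,k}\chi_{i1}\chi_{1k}\Big\{&\varepsilon_1\!\cdot\varepsilon_2\Big(w_H^{ik}+\sum_nw_n^{ik}\Big)\mathcal B_{ik}(4)\\
&-\sum_nw_n^{ik}\int dx_1dx_2\Big[2\,\varepsilon_1\!\cdot\varepsilon_2\,(\Delta-\ln U)-\frac{4x_1x_2\,\bar a_1\bar a_2}{U}\Big]\Big\}.
\end{aligned}\tag{2.19}
$$

Here

$$
\begin{aligned}
\mathcal B_{ik}(s)&=\Delta-\int_0^1dt\,\ln[tm_i^2+(1-t)m_k^2-t(1-t)s],\\
U&=x_1m_i^2+x_2m_k^2+x_3M^2-4x_1x_2-x_3(x_1r_1+x_2r_2),
\end{aligned}
$$

with $r_1\leftrightarrow r_2$ in crossed graphs. An $s$-channel vector does not contribute, because the loop is proportional to $p^\mu$, which gives zero on the on-shell $W^+W^-$ vertex. Again only the $w_H$ term has a pole.

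By (2.4), the $i=k=1$ term amounts to

$$V\to V-\delta(\Delta+2),\qquad T\to T+\delta(2+N_1+N_2),\qquad L\to L-\delta\tau P. \tag{2.20}$$

For unmixed top squarks this is the whole effect.

We now specialize to massless bosons. At $r=0$, the substitution $s=(1-2t)/t$ in (2.10) gives

$$I=\int_{-1}^\infty ds\,\frac{\ln(1+s/\tau)}{s(s+2)}=\frac{\pi^2}{12}+\frac14\ln^2\tau+\frac12{\rm Li}_2(1/\tau)+\frac12{\rm Li}_2(2-\tau). \tag{2.21}$$

For two photons, $M=1$ and $\tau=2$. Then $I=\pi^2/8$, $B=-2$, $E=-\ln2$, $Y=I-1$, $N=I-\frac32$ and $P=I-\frac12$. Equations (2.15), (2.16) and (2.20) yield

$$T=-L=7+\frac{\pi^2}4+\delta\Big(\frac{\pi^2}4-1\Big).$$

The equality $T=-L$ is the electromagnetic Ward identity. It was not imposed, and it tests every row of Table I. The diphoton width is

$$\boxed{\Gamma(\gamma\gamma)=\Gamma^{(0)}(\gamma\gamma)\Big\{1+C_F\frac{\alpha_S}\pi\Big[-\frac72-\frac{\pi^2}8+\delta\Big(\frac12-\frac{\pi^2}8\Big)\Big]\Big\}} \tag{2.22}$$

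With mixing, the $\tilde t_2$ loop in (2.19) adds $\frac12\sin^22\theta_{\tilde t}\,[1-m_2^2\arcsin^2(1/m_2)]$ to the square bracket.

Reference [3] has $-\frac{11}2+\frac{\pi^2}8-2\ln2$ in place of $-\frac72-\frac{\pi^2}8$. Its gluonic calculation, however, confirms (2.22). Setting $C_A=0$ and removing vacuum polarization turns the $gg$ diagrams into the $\gamma\gamma$ diagrams, so the two $C_F$ coefficients must agree. The $C_F$ entries in Tables I and II of ref. [3], without the Coulomb term, sum to exactly the bracket in (2.22).

## III. Decays to Higgs scalar bosons

Let $\lambda_{ik}$ be the $h^0\tilde t_i^*\tilde t_k$ coupling, and set $r=m_{h^0}^2$. The tree amplitude [1,3] is $-\mathcal A=\lambda_c-2\sum_j|\lambda_{j1}|^2/\tau_j$, where

$$\lambda_c=\lambda_{h^0h^0\tilde t_1\tilde t_1^*}+\sum_\phi\frac{\lambda_{\phi\tilde t_1\tilde t_1^*}\lambda_{\phi h^0h^0}}{4-m_\phi^2}.$$

The gluon correction to an exchange graph is (2.7) with $\varepsilon_i=0$ and $a_i=\bar a_i=1$. Writing $X=-S/\tau$ gives the last column of Table I. Using $\tau-M^2=\beta^2$, its sum is

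$$\boxed{S=6\Delta+4-\tau I+4E-2B-4\ln\tau} \tag{3.1}$$

The interaction (1.3) now contributes through bubbles on the cubic vertices as well as through rescattering. The full amplitude is

$$
\begin{aligned}
-\mathcal A={}&\lambda_c(1+\kappa V)-\sum_j\frac{2|\lambda'_{j1}|^2}{\tau_j}(1+\kappa S_j)\\
&-\kappa\sum_{i,k}\chi_{i1}\chi_{1k}\Big[\lambda_c^{ik}\mathcal B_{ik}(4)-2\sum_j\lambda_{kj}\lambda_{ji}\int\frac{dx_1dx_2}{U}\Big],\\
\lambda'_{j1}={}&\lambda_{j1}-\kappa\sum_{i,k}\chi_{ji}\lambda_{ik}\chi_{k1}\mathcal B_{ik}(r).
\end{aligned}\tag{3.2}
$$

Here $V$ is given by (2.6), and $M=m_j$ in $U$. Each Higgs-squark coupling matrix has the $\overline{\rm MS}$ counterterm $-\kappa(\Delta-\ln Q^2)(3\lambda-\chi\lambda\chi)$. These counterterms replace every $\Delta$ in (3.2) by $\ln Q^2$.

For $M=1$ and $\chi=0$ we can compare with ref. [3]. In that case $E=-\ln\tau+rB/\tau$. The factors $K$ (without its Coulomb term) and $K'$ of that paper equal $1+2\kappa V$ and $1+\kappa(S-V)$, its loop functions being $k_1=-B$ and $k_2=-\tau I/2$.

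The dependence on $M$ is tested by Goldstone boson equivalence [14]. Take $\chi=0$ and $r\to0$, and put $\sigma=M^2-1$. Each exchange graph contributes to the longitudinal amplitude in (2.18) an amount $w_n/r$ times

$$2(1-\kappa T)-\frac4\tau(1+\kappa L).$$

At tree level this equals $\sigma-\sigma^2/\tau$, a scalar amplitude whose couplings are set by the mass splitting. At one loop it must therefore equal $\sigma_0(1+\kappa V)-\sigma_0^2(1+\kappa S)/\tau$, with the bare splitting $\sigma_0=\sigma-\kappa(\Sigma_M-\Sigma_1)$. Writing $\ell=M^2\ln M^2$, this requires

$$2T+\frac{4L}\tau=9\sigma+\frac{\sigma^2}\tau(S-6\Delta-14)-3\Big(1-\frac{2\sigma}\tau\Big)\ell . \tag{3.3}$$

At $r=0$ our results are $B=-1-\ell/\sigma$, $E=\ell/\tau-\ln\tau$, and

$$
\begin{aligned}
T&=7+\tfrac12\sigma B+\tfrac12(\tau-4)^2I,\\
L&=-8+\tfrac12\tau-\tau I+4E+4M^2\ln\tau-4\ell+\tau\sigma\big[2E+(2-\tfrac12\tau)I-\tfrac12B\big].
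\end{aligned}\tag{3.4}
$$

On substitution, both sides of (3.3) become

$$16+\sigma-\frac{32}\tau-\sigma^2I-\frac{8\sigma^2}\tau\ln\tau+\Big(9-\frac{32}\tau+\frac{16}{\tau^2}\Big)\ell .$$

The identity thus holds for every $M$, and checks $T$, $L$ and $S$ together.

## IV. Decays to hadrons

We take the NLO hadronic width from ref. [3]. Its relative correction is the $C_F$ term displayed in (2.22), plus $(\alpha_S/\pi)C_{\rm had}$, where

$$C_{\rm had}=\frac{b_0}2\ln\frac{Q^2}{4m^2}+\Big(\frac{199}{18}-\frac{13\pi^2}{24}\Big)C_A-\Big[\frac{16}9n_f+2n_t\,h(m_t^2/m^2)+\frac{\ln2}3\Big]T_F . \tag{4.1}$$

Here $n_t=1$ if $m_t<m$ and $n_t=0$ if the top quark is decoupled. Also $n_f=5+n_t$, $b_0=\frac{11}3C_A-\frac43T_Fn_f-\frac13T_F$, and

$$h(x)=\frac29(4-x)\sqrt{1-x}-\frac89-\frac23\ln\frac{1+\sqrt{1-x}}2 .$$

Dividing (2.22) by this width gives

$$\boxed{R^{(1)}=\frac{8\alpha^2}{9\alpha_S^2}\Big(1-\frac{\alpha_S}\pi C_{\rm had}\Big)} \tag{4.2}$$

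The term $(\alpha_S/\pi)(\frac{\pi^2}4-2-2\ln2)C_F$ of ref. [3] is absent. The $\tilde t_2$ rescattering term also cancels, since it is the same for photons and gluons. Apart from heavy-particle loops, (4.2) coincides with the pseudoscalar quarkonium ratio [8].

To go beyond NLO, take $n_f$ massless flavors and count $\alpha_Sn_f$ as of order one, as Bodwin and Chen did for the $\eta_c$ [10]. A color singlet cannot annihilate into one gluon. The leading hadronic width therefore comes from cutting two gluon propagators, each carrying a chain of quark loops.

An extra gluon, or a quark loop with more than two gluons attached, costs at least one power of $1/n_f$. So does every correction to the diphoton coefficient. The two-chain diagrams thus give the coefficient of $(\alpha_Sn_f)^n$ in $R^{(0)}/R$ exactly, for every $n$.

Each quark loop multiplies a propagator by $\xi[\frac53-\ln(-k^2/Q^2)]$, where $\xi=-T_Fn_f\alpha_S/3\pi$. A chain of $j$ loops is obtained by applying $(\xi\partial_u)^j$ to $(-e^{5/3}Q^2/k^2)^u$ at $u=0$. For $-1<u<0$, the modified propagator is a superposition of massive ones [15]:

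$$(-k^2)^{-1-u}=-\frac{\sin\pi u}\pi\int_0^\infty ds\,\frac{s^{-1-u}}{s-k^2}.$$

We therefore need the tree-level width into gluons of squared masses $4m^2s_1$ and $4m^2s_2$. For $M=1$ one has $\tau=k_1\cdot k_2$, so (2.2) is proportional to the conserved tensor $g^{\mu\nu}-k_2^\mu k_1^\nu/k_1\!\cdot k_2$. Its square is $2+k_1^2k_2^2/(k_1\!\cdot k_2)^2$. Relative to the massless case, the width is

$$f=\beta\Big[1+\frac{2s_1s_2}{(1-s_1-s_2)^2}\Big],\qquad \beta^2=(1-s_1-s_2)^2-4s_1s_2, \tag{4.3}$$

in the region $\sqrt{s_1}+\sqrt{s_2}<1$.

Choose $Q=2m$. At leading order in $1/n_f$ we then have

$$\frac{R^{(0)}}R=\sum_{n\ge0}c_n\xi^n,\qquad c_n=\sum_{j=0}^n\partial_{u_1}^j\partial_{u_2}^{n-j}\Big[e^{5u/3}\,W(u_1,u_2)\Big]_{u_1=u_2=0}, \tag{4.4}$$

where now $u=u_1+u_2$, and $W$ is the integral of $f$ against the two spectral weights.

The first term of $f$ is pure phase space. Its integral is the discontinuity of the massless two-point function with propagator powers $1+u_1$ and $1+u_2$, a known product of gamma functions [13]. Hence

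$$W=\frac{\Gamma(1-u_1)\Gamma(1-u_2)}{\Gamma(1+u_1)\Gamma(1+u_2)\Gamma(1-u)\Gamma(2-u)}+\frac{2\sin\pi u_1\sin\pi u_2}{\pi^2}\,J, \tag{4.5}$$

$$J(u_1,u_2)=\int ds_1ds_2\,\frac{\beta\,s_1^{-u_1}s_2^{-u_2}}{(1-s_1-s_2)^2}=\frac18\int_{-1}^1\!\int_{-1}^1dt_1dt_2\Big(\frac{t_1+t_2}{1+t_1t_2}\Big)^2s_1^{-u_1}s_2^{-u_2}. \tag{4.6}$$

The last form uses $s_1=(1-t_1)(1+t_2)/4$ and $s_2=(1+t_1)(1-t_2)/4$. The physical region is $t_1+t_2>0$, and we extended it to the square using the symmetry of $J$. The function $J$ is analytic near the origin, so (4.4)–(4.6) determine every $c_n$.

Through third order we need only $J=J_0+J_1u+\dots$, which can be read off at $u_1=u_2$. Use

$$(t_1+t_2)^2=(1+t_1t_2)^2-(1-t_1^2)(1-t_2^2)$$

and expand the denominator. With $\mathrm B$ the Euler beta function,

$$J(u_1,u_1)=\frac{16^{u_1}}8\Big[\mathrm B(\tfrac12,1-u_1)^2-\sum_{k\ge0}(2k+1)\,\mathrm B(k+\tfrac12,2-u_1)^2\Big].$$

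Let $O_n=\sum_{j=1}^n1/(2j-1)$. The value and the first derivative at zero give

$$
\begin{aligned}
J_0&=\frac12-\sum_{k\ge0}\frac2{(2k+1)(2k+3)^2}=\frac{\pi^2}8-1,\\
J_1&=1-\sum_{k\ge0}\frac{2(2O_{k+2}-1)}{(2k+1)(2k+3)^2}=\frac78\zeta(3)+\frac{\pi^2}4\ln2-\frac{\pi^2}8-1 .
\end{aligned}\tag{4.7}
$$

We used partial fractions and the Euler sum $\sum_{n\ge1}O_n/(2n-1)^2=\frac7{16}\zeta(3)+\frac{\pi^2}8\ln2$ [16].

Through third order, the first term of (4.5) equals $(1-u)^{-1}\exp[-\pi^2u^2/6-2\zeta(3)u_1u_2u]$. Equation (4.4) then gives $c_0=1$ and $c_1=16/3$, in agreement with (4.1). The new coefficients are

$$
\boxed{
\begin{aligned}
c_2&=\frac{73}3-\pi^2+2J_0=\frac{67}3-\frac{3\pi^2}4\simeq14.93,\\
c_3&=\frac{3128}{27}-\frac{32\pi^2}3-8\zeta(3)+\frac{40}3J_0+8J_1\\
&=\frac{2552}{27}-10\pi^2+2\pi^2\ln2-\zeta(3)\simeq8.30 .
\end{aligned}}\tag{4.8}
$$

In particular, the NNLO term of $R^{(0)}/R$ contains $(\frac{67}{108}-\frac{\pi^2}{48})\,n_f^2(\alpha_S/\pi)^2$.

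The method can be checked against a complete NNLO calculation. For pseudoscalar quarkonium, the factor 2 in (4.3) becomes $-4$ [10]. The same steps then give the $n_f^2$ coefficient $\frac{85}{108}-\frac{\pi^2}{24}=0.37580$. Feng, Jia and Sang obtained $0.37581(3)$ numerically [9]. The stoponium value is $0.41475$, so the equality of the two ratios ends at NLO.

The two systems also differ at large orders. At fixed $u_2<1$, the $s_2$ integral in (4.6) behaves as $-\frac12\ln s_1+{\rm const}+O(\sqrt{s_1})$ for small $s_1$. Thus $J$ has the double pole $1/[2(1-u_1)^2]$, and the second term of (4.5) has the pole $\sin(\pi u_2)/[\pi(1-u_1)]$. The first term has the same pole with the opposite sign. The leading renormalon of the two-chain series, which survives for quarkonium, therefore cancels for stoponium.

## V. Numerical results

The numbers in this section are direct evaluations of the formulas above. We use the illustrative value $\alpha_S(Q)=0.10$, for which $\kappa=0.0106$.

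For $Q=m\gg m_t$, eq. (4.1) gives $C_{\rm had}=6.94$. Then $R^{(1)}/R^{(0)}=0.779$, compared with $0.740$ from the formula of ref. [3]. Where hadronic decays dominate, the predicted diphoton signal rises by about 5%.

The higher-order terms can be estimated by the customary replacement $\xi\to b_0\alpha_S/4\pi$ [15]. This is a prescription, not a calculation of the other color structures. For $b_0=7$ and $Q=2m$, the first three corrections to $R^{(0)}/R$ are $0.297$, $0.046$ and $0.001$. The exact first-order term at this scale is about $0.375$.

Table II shows the dependence on the exchanged squark mass, from (2.21), (3.1) and (3.4).

| $M^2/m^2$ | $T$ | $L$ | $S$ at $Q=m$ |
|---|---|---|---|
| 1 | 9.47 | −9.47 | −0.01 |
| 2 | 6.25 | −7.39 | −0.86 |
| 4 | 3.03 | −5.15 | −1.77 |

*Table II. Gluon-exchange coefficients for light final-state bosons, $r\to0$.*

Neglecting squark exchange amounts to using $V$ in place of $-T$. For $M=Q=m$ this replaces $-9.47$ by $-2$, which shifts the gauge contribution to a transverse width by 16% of its leading-order value. The exchange graphs vanish for transverse bosons at tree level, but their loop corrections do not. For $M\gg m$, eq. (3.4) gives $-T\to3\ln(M^2/m^2)-\frac92$, so the heavy squark leaves a logarithm behind.

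For $Z^0\gamma$ we expand at $M=1$ in small boson masses. Since $T$ is symmetric in $r_1$ and $r_2$, its linear term can be found at $r_1=r_2=r$. There $\partial F/\partial r=-y(z+x)$, so to first order

$$I=\frac{\pi^2}8+r\Big(\frac{\pi^2}{16}-\frac14\Big),\qquad B=-2+\frac r6 .$$

Inserting these into (2.15) and (2.20) gives, for unmixed top squarks,

$$\frac{\Gamma(Z^0\gamma)}{\Gamma(\gamma\gamma)}\bigg|_{\rm NLO}=\frac{\Gamma(Z^0\gamma)}{\Gamma(\gamma\gamma)}\bigg|_{\rm LO}\Big[1-\kappa\Big(5-\frac{\pi^2}4\Big)\frac{m_Z^2}{m^2}+O\Big(\kappa\frac{m_Z^4}{m^4}\Big)\Big]. \tag{5.1}$$

The correction is about $-0.6\%$ at $m=200$ GeV. In this case the $Z^0\gamma$ branching ratio is reduced by almost the same factor as the diphoton one, a possibility raised in ref. [6].

Finally, suppose that $\lambda_c$ dominates the $h^0h^0$ amplitude and the top squarks are unmixed. Equations (2.20) and (2.22) then multiply $\Gamma(\gamma\gamma)/\Gamma(h^0h^0)$ by

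$$1-C_F\frac{\alpha_S}\pi\Big[\ln\frac{Q^2}{m^2}+1+\frac{\pi^2}4\Big]. \tag{5.2}$$

At $Q=m$ this is a reduction of 15%, compared with 23% in ref. [3]. The difference comes from the corrected diphoton width and from including the four-squark vertex in both channels.

## VI. Outlook

With the hadronic width of ref. [3], eqs. (2.14)–(2.19) and (3.2) give the six principal stoponium decay modes at NLO in QCD, for any squark masses and mixing. They can be used directly to update diboson limits such as those of ref. [6]. They also apply to excited $S$-wave states, since only $\Psi(0)$ changes.

Beyond NLO, we have determined only the highest power of $n_f$ at each order. A complete NNLO value of $R$ still requires the other color structures. We have also left out gluino loops, which matter if the gluino is not heavy, and the model-dependent $t\bar t$, $b\bar b$ and neutralino final states.

## References

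[1] M. Drees and M.M. Nojiri, Phys. Rev. Lett. **72**, 2324 (1994); Phys. Rev. D **49**, 4595 (1994).

[2] S.P. Martin, Phys. Rev. D **77**, 075002 (2008).

[3] S.P. Martin and J.E. Younkin, "Radiative corrections to stoponium annihilation decays," arXiv:0901.4318.

[4] J.E. Younkin and S.P. Martin, arXiv:0912.4813.

[5] C. Kim, A. Idilbi, T. Mehen and Y.W. Yoon, arXiv:1401.1284.

[6] B. Batell and S. Jung, arXiv:1504.01740.

[7] J. Harz, B. Herrmann, M. Klasen, K. Kovařík and M. Meinecke, arXiv:1410.8063.

[8] R. Barbieri, E. d'Emilio, G. Curci and E. Remiddi, Nucl. Phys. B **154**, 535 (1979); K. Hagiwara, C.B. Kim and T. Yoshino, Nucl. Phys. B **177**, 461 (1981).

[9] F. Feng, Y. Jia and W.-L. Sang, arXiv:1707.05758, eq. (6).

[10] G.T. Bodwin and Y.-Q. Chen, hep-ph/0106095; see also N. Brambilla, H.S. Chung and J. Komijani, arXiv:1810.02586.

[11] G.T. Bodwin, E. Braaten and G.P. Lepage, Phys. Rev. D **51**, 1125 (1995); M. Beneke and V.A. Smirnov, Nucl. Phys. B **522**, 321 (1998).

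[12] G. 't Hooft and M. Veltman, Nucl. Phys. B **153**, 365 (1979).

[13] K.G. Chetyrkin and F.V. Tkachov, Nucl. Phys. B **192**, 159 (1981).

[14] J.M. Cornwall, D.N. Levin and G. Tiktopoulos, Phys. Rev. D **10**, 1145 (1974).

[15] M. Beneke and V.M. Braun, hep-ph/9411229; P. Ball, M. Beneke and V.M. Braun, hep-ph/9502300.

[16] M.E. Hoffman, "An odd variant of multiple zeta values," arXiv:1612.05232.
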